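\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\half{\tfrac12}
\def\bG{\bar G}
\def\bM{\bar M}
\def\hP{\widehat\Pi}
\def\hm{\widehat m}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Inhomogeneous String Cosmology with Electric and Magnetic\\ Antisymmetric Tensor Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the late-time behaviour of Gowdy cosmologies of the low-energy string effective action, in any dimension $D\geq4$ and with arbitrarily large inhomogeneity along one compact direction. The antisymmetric tensor carries conserved matrices of electric charges, $\Pi$, and magnetic fluxes, $m$. When $m=0$ we prove that the areas threaded by electric flux stay bounded, which extends the bound of Copeland, Lahiri and Wands for homogeneous four-dimensional universes. Magnetic flux can overcome this bound. In every solution the charge-weighted areas, divided by the square root of the areal time, converge to the square roots of the absolute values of the eigenvalues of $\Pi m$. For generic fluxes in six dimensions this fixes the final value of the dilaton. When $m=0$ the moduli approach an orbit of $O(D-2,D-2)$, and for even $D$ an open set of solutions keeps them all bounded. An electrically charged solution that approaches isotropy must be exactly homogeneous and contracting.
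\end{abstract}

\section{Introduction}

Well below the string scale, the gravitational sector of string theory is described by a metric $g_{\mu\nu}$, a dilaton $\phi$ and a two-form potential $B_{\mu\nu}$ with field strength $H=dB$. Copeland, Lahiri and Wands \cite{CLW} found that a potential depending only on time has a lasting effect on a four-dimensional Bianchi I universe. It is equivalent to an axion with a constant spatial gradient $L_3$, and the two string-frame scale factors transverse to this gradient obey
\be
a_1a_2\leq|C_0/L_3| , \label{old}
\ee
where $C_0$ is an integration constant. Such a universe can approach isotropy only while contracting. Both conclusions are read off from explicit homogeneous solutions. It is natural to ask whether they survive inhomogeneity, further dimensions, or the purely spatial flux that supports the isotropic solutions of Ref.~\cite{CLW1}.

Homogeneous solutions have been studied in any dimension \cite{MV} and for other Bianchi types \cite{BK1}. Many exact solutions with one inhomogeneous direction are also known \cite{exact,review}, and their asymptotic form in four dimensions was discussed by Kunze \cite{Kunze} on the basis of the linear parts of the wave equations. Rigorous results for general data come from the theory of Gowdy spacetimes \cite{Gowdy}. Ringstr\"om \cite{R1} treated the vacuum equations on $T^3$, which describe a loop moving in the hyperbolic plane. He showed that the energy decays as $1/t$ and that the loop shrinks onto a curve fixed by the conserved charges, which may be a circle. He later extended the energy decay to a wider class of equations, including Einstein--Maxwell and type IIB models \cite{R2}. LeFloch and Smulevici \cite{LS} gave a shorter proof of the vacuum decay. Narita \cite{Narita} proved global existence for stringy and higher-dimensional models and announced a decay estimate. Rendall \cite{Rendall} studied the vacuum equations with twisted boundary conditions, which are the kind that magnetic flux produces.

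Here we allow any dimension, any fluxes and smooth initial data of any size. We shall show that a bound of the form (\ref{old}) always holds in the absence of magnetic flux, Eq.~(\ref{bound}). In general it is replaced by an exact growth law, Eq.~(\ref{attractor}), whose coefficient depends on the fluxes alone. We shall also show that any inhomogeneity prevents isotropization. As far as we know, the growth law has not been established for general data in any dimension, nor have the bound and the asymptotic form (\ref{orbit}) above four dimensions. In four dimensions without magnetic flux the last two also follow from Ref.~\cite{R1}. Our preliminary energy estimate adapts the corrected energies of Refs.~\cite{R1,LS,CBM}, and we give its proof in full.

We work to lowest order in $\alpha'$, with vanishing central charge deficit and no other matter. The action in $D=d+2$ dimensions, $d\geq2$, is
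\be
S=\frac1{2\kappa^2}\int d^Dx\sqrt{-g}\,e^{-\phi}\Big[R+(\nabla\phi)^2-\frac1{12}H^2\Big],
\ee
and the field equations can be written as
\be
R_{\mu\nu}+\nabla_\mu\nabla_\nu\phi=\frac14H_{\mu\lambda\kappa}H_\nu{}^{\lambda\kappa},\qquad
\nabla_\mu\big(e^{-\phi}H^{\mu\nu\lambda}\big)=0,\qquad
\Box e^{-\phi}=\frac16e^{-\phi}H^2 .
\ee
All lengths and expansion rates below refer to the string frame.

\section{Solutions}

We consider smooth cosmologies of Gowdy form on a torus,
\be
ds^2=e^{2\nu}(-dt^2+d\theta^2)+G_{ij}dx^idx^j,\qquad
B=\half B_{ij}\,dx^i\wedge dx^j,\qquad e^{-\phi}\sqrt{\det G}=t , \label{ansatz}
\ee
where $i,j=1,\dots,d$ and the fields depend on $t>0$ and $\theta$. The metric and $H$ have period $2\pi$ in $\theta$, but $B$ need not. The quantity $e^{-\Phi}\equiv e^{-\phi}\sqrt{\det G}$ obeys the two-dimensional wave equation, so the last condition in (\ref{ansatz}) is the usual choice of areal time when its gradient is timelike. Moduli of flat internal dimensions, as in Ref.~\cite{CLW}, are included as further entries of $G$.

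It is convenient to combine the fields into the matrix $X=G+B$. For $d\times d$ matrices $U,V$ we define
\be
(U,V)=\tr\big(UG^{-1}V^TG^{-1}\big),\qquad |U|^2=(U,U),\qquad
\Gamma(U,V)=\half\big(UG^{-1}V+VG^{-1}U\big).
\ee
The symmetric and antisymmetric parts, $U^s$ and $U^a$, are orthogonal. Subscripts $t,\theta$ will denote partial derivatives. The derivative $D_\alpha U=\partial_\alpha U-\Gamma(X_\alpha,U)$, $\alpha=t,\theta$, satisfies $\partial_\alpha(U,V)=(D_\alpha U,V)+(U,D_\alpha V)$ and $D_tX_\theta=D_\theta X_t$.

Toroidal reduction \cite{MS} gives the two-dimensional Lagrangian $e^{-\Phi}[R+(\nabla\Phi)^2-\frac14|\nabla X|^2]$. The field equations become
\be
X_{tt}+\frac1tX_t-X_{\theta\theta}=N\equiv X_tG^{-1}X_t-X_\theta G^{-1}X_\theta , \label{X}
\ee
or equivalently $D_tX_t+X_t/t=D_\theta X_\theta$, together with
\be
\nu_t=-\frac1{2t}+\frac t8\big(|X_t|^2+|X_\theta|^2\big),\qquad \nu_\theta=\frac t4(X_t,X_\theta). \label{nu}
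\ee
The integrability of (\ref{nu}) and the remaining second-order equation for $\nu$ follow from (\ref{X}). Let $\av{\cdot}$ denote the average over $\theta$. The only constraint on the data $(X,X_t)$ is
\be
\av{(X_t,X_\theta)}=0 , \label{mom}
\ee
which makes $\nu$ periodic and is preserved in time.

Solutions exist for all $t>0$ by the usual light-cone argument \cite{Gowdy}. Indeed, $X_\pm=X_t\pm X_\theta$ obey $(D_t\mp D_\theta)X_\pm=-(X_++X_-)/2t$. Gronwall's inequality bounds $|X_\pm|$ on compact time intervals, hence also $X$, $G^{-1}$ and the first derivatives of $X$, and this suffices to continue the semilinear system (\ref{X}). Since $\nu_t\geq-1/2t$, the limit $t\to\infty$ lies at infinite proper time for comoving observers.

The antisymmetric part of (\ref{X}) reads $\partial_t(tG^{-1}B_tG^{-1})=t\,\partial_\theta(G^{-1}B_\theta G^{-1})$. There are therefore two constant antisymmetric matrices, the electric charge and the magnetic flux,
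\be
\Pi=t\av{G^{-1}B_tG^{-1}},\qquad m=\av{B_\theta}. \label{charges}
\ee
The quantities we wish to follow are the singular values
\be
\sigma_1(t,\theta)\geq\dots\geq\sigma_d(t,\theta)\quad\hbox{of}\quad G^{1/2}\,\Pi\,G^{1/2}.
\ee
The non-zero ones come in equal pairs, and each is a charge multiplied by the proper area element of the plane it threads. In four dimensions $\sigma_1=\sigma_2=|L|A$, where $A=\sqrt{\det G}$ and $L=\Pi^{12}$ is, up to sign, the mean gradient of the axion.

We call a solution homogeneous if $X-\theta m$ depends only on $t$. The solutions of Ref.~\cite{CLW} are homogeneous with $m=0$, $A=a_1a_2$ and $|L|=|L_3|$ (after a rescaling of $x^3=\theta$). For homogeneous solutions (\ref{mom}) requires $\tr\Pi m=0$, so in four dimensions the two fluxes cannot coexist. Inhomogeneity removes this restriction. Given any $\Pi$ and $m$, take at $t=1$ a non-constant periodic $G(\theta)$ and set
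\be
B=\theta m,\qquad B_t=G\Pi G,\qquad G_t=\frac{\tr\Pi m}{\av{|G_\theta|^2}}\,G_\theta .
\ee
These data satisfy (\ref{mom}) and have the prescribed fluxes.

\subsection{Decay of the energy}

Define $K=\av{|X_t|^2}$, $P=\av{|X_\theta|^2}$ and $E=K+P$. We write $K=K_G+K_B$ and $P=P_G+P_B$ for the contributions of $G$ and $B$. With a prime for $d/dt$, Eq.~(\ref{X}) gives
\be
E'=-\frac2tK,\qquad (tE)'=P-K,\qquad (t^2E)'=2tP. \label{energy}
\ee
From now on $t\geq1$. The letter $C$ and the symbol $O$ involve positive constants that may depend on the solution but not on $t$ or $\theta$.

For a constant vector $y$ we have $|\partial_\theta\ln(y^TGy)|\leq|G_\theta|$. As $E$ is non-increasing, it follows that $C^{-1}\bG\leq G\leq C\bG$, where $\bG=\av G$. The equations are covariant under constant linear changes of the $x^i$. We therefore read every matrix estimate in a basis in which $\bG=1$ at the instant considered, holding this basis fixed when differentiating. The Euclidean matrix norm $\|\cdot\|$ in this basis is uniformly equivalent to $|\cdot|$.

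We split $X$ into a mean and a fluctuation,
\be
v=\av{X_t},\qquad w=X-\theta m-\av{X-\theta m},\qquad W=\av{|w_t|^2+|w_\theta|^2},
\ee
so that $X_t=v+w_t$, $X_\theta=m+w_\theta$ and $G=\bG+w^s$. Since $w$ is periodic with zero mean,
\be
\|v\|^2+\|m\|^2+W\leq CE,\qquad \sup_\theta\big(\|w\|+\|G^{-1}-\bG^{-1}\|\big)\leq C\sqrt W. \label{basic}
\ee
Thus $N$ differs from $v\bG^{-1}v-m\bG^{-1}m$ by $O(\sqrt{EW})$ in $L^1(d\theta)$. The mean and fluctuating parts of (\ref{X}) are
\be
v'+v/t=\av N,\qquad w_{tt}-w_{\theta\theta}=-w_t/t+N-\av N . \label{split}
\ee
With $\epsilon=\sqrt E+1/t$, they give $v'=O(\epsilon^2)$ and $\av{\|w_{tt}-w_{\theta\theta}\|}\leq C\epsilon\sqrt W$.

Two averaging identities will be used repeatedly. Let $b$ be a bilinear form on matrices, periodic in $\theta$. Suppose that its coefficients are $O(\beta)$ uniformly in $\theta$, for some function $\beta(t)$, and that their first derivatives are $O(\beta\epsilon)$ in $L^2(d\theta)$. Then
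\begin{align}
\av{b(w,w_t)}'&=\av{b(w_t,w_t)-b(w_\theta,w_\theta)}+O(\beta\epsilon W), \label{av1}\\
\av{b(w,w_\theta)}'&=\av{b(w_t,w_\theta)-b(w_\theta,w_t)}+O(\beta\epsilon W). \label{av2}
\end{align}
To see this, differentiate and integrate by parts once in $\theta$. Each discarded term contains an undifferentiated $w$, which is uniformly $O(\sqrt W)$. This multiplies either $b$ times $w_{tt}-w_{\theta\theta}$, or a derivative of $b$ times a derivative of $w$, and both products are $O(\beta\epsilon\sqrt W)$ in $L^1$. The averages being differentiated are themselves $O(\beta W)$.

We first show that $E\to0$. Let $p=\av{\ln\det G}'$ and $q=(\ln\det\bG)'$, both of which are $O(\sqrt E)$. Tracing the symmetric part of (\ref{X}) with $G^{-1}$, and then with $\bG^{-1}$, we find
\begin{align}
p'+p/t&=P_B-K_B, \label{p}\\
q'+q/t&=\av{\tr\bG^{-1}N^s}-\|\bG'\|^2\;\leq\;C(K+P_B)-C^{-1}P_G . \label{q}
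\end{align}
Here we used $N^s=G_tG^{-1}G_t+B_tG^{-1}B_t-G_\theta G^{-1}G_\theta-B_\theta G^{-1}B_\theta$. For any bounded function $u$, an integration by parts shows that $\int_1^t(u'+u/t)\,dt/t$ is bounded. By (\ref{energy}), $K/t$ is integrable. Equation (\ref{p}) then shows that $P_B/t$ is integrable, and (\ref{q}) that $P_G/t$ is. So $E/t$ is integrable and $E$, being monotonic, tends to zero.

To obtain the rate, note from (\ref{basic}) and $\av{w_t}=0$ that
\be
K_G=\|\bG'\|^2+\av{|w^s_t|^2}+O(E^{3/2}).
\ee
We combine this with $(tE)'=P-K$, with (\ref{p}), and with (\ref{av1}) for $b(U,V)=(U^s,V^s)$. The result is
\be
Y\equiv tE-p+\av{(w^s,w_t^s)},\qquad Y'=-\|\bG'\|^2+O\big(\epsilon(E+1/t)\big). \label{Y}
\ee
Since $Y-tE\to0$, at late times we have $tE+1\leq Y+2$, and so $(Y+2)'\leq C\epsilon(Y+2)/t$. Because $\epsilon\to0$, this gives $Y=O(t^{1/2})$ and hence $\epsilon=O(t^{-1/4})$. But then $\epsilon/t$ is integrable, and the same inequality shows that $Y$ is bounded. The error term in (\ref{Y}) is now $O(t^{-3/2})$. As $Y$ is also bounded below, we conclude that
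\be
tE\to E_\infty<\infty,\qquad \int_1^\infty\|\bG'\|^2\,dt<\infty . \label{decay}
\ee
In particular $\epsilon=O(t^{-1/2})$, and $G=\bG+O(t^{-1/2})$ uniformly in $\theta$.

\subsection{Electric-magnetic solutions}

We can now derive a closed system for the mean metric. The waves contribute to $\av N$ at order $1/t$, the same order as the fluxes. However, Eq.~(\ref{av1}) shows that their leading contribution is the derivative of $c=\av{w\bG^{-1}w_t}=O(1/t)$:
\be
\av N=v\bG^{-1}v-m\bG^{-1}m+c'+O(t^{-3/2}).
\ee
We have $v^s=\bG'$, while (\ref{charges}) gives $v^a=\bG\Pi\bG/t+O(1/t)$. The symmetric part of the first equation in (\ref{split}) therefore becomes
\be
\bG''-\bG'\bG^{-1}\bG'=\frac1{t^2}\bG\Pi\bG\Pi\bG-m\bG^{-1}m+(c^s)'+O(t^{-3/2}). \label{mean}
\ee

Introduce a frame $f(t)$ with $f^T\bG f=1$, transported by $f'=-\half\bG^{-1}\bG'f$. Then $h=f^T\bG'f$ is $O(t^{-1/2})$, and
\be
f'=-\half fh,\qquad h'=f^T(\bG''-\bG'\bG^{-1}\bG')f .
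\ee
The matrices
\be
a=\sqrt t\,(h-f^Tc^sf),\qquad \hP=\frac1{\sqrt t}f^{-1}\Pi(f^{-1})^T,\qquad \hm=\sqrt t\,f^Tmf
\ee
have bounded entries, by (\ref{basic}) and (\ref{decay}). The first is symmetric and the other two are antisymmetric. In terms of the new time $\tau=2\sqrt t$, Eq.~(\ref{mean}) and the equation for $f$ give
\begin{align}
\frac{da}{d\tau}&=\mu+O(1/\tau),\qquad \mu\equiv\hP^2-\hm^2, \label{sys1}\\
\frac{d\hP}{d\tau}&=\half(a\hP+\hP a)+O(1/\tau),\qquad
\frac{d\hm}{d\tau}=-\half(a\hm+\hm a)+O(1/\tau). \label{sys2}
\end{align}

The errors here are not integrable in $\tau$, so we supplement these equations with the second statement in (\ref{decay}). It says that $\int\|a\|^2d\tau/\tau$ is finite. Equations (\ref{sys1}) and (\ref{sys2}) imply
\be
\frac d{d\tau}\tr(a\mu)=\|\mu\|^2+O(\|a\|^2)+O(1/\tau).
\ee
We divide by $\tau$ and integrate, using the boundedness of $\tr(a\mu)$, to obtain
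\be
\int^\infty\big(\|a\|^2+\|\mu\|^2\big)\,d\ln\tau<\infty. \label{finite}
\ee
The same equations give
\be
F\equiv\|a\|^2+\|\hP\|^2+\|\hm\|^2,\qquad
\frac{dF}{d\tau}=2\tr\big[a(\mu-\hP^2+\hm^2)\big]+O(1/\tau)=O(1/\tau). \label{F}
\ee
Thus $F$ is a Lipschitz function of $\ln\tau$.

To identify its limit, consider
\be
T=\begin{pmatrix}0&\hP\\ \hm&0\end{pmatrix},\qquad
TT^T-T^TT=\begin{pmatrix}-\mu&0\\0&\mu\end{pmatrix}.
\ee
Let $\ell_1,\dots,\ell_d$ be the (possibly complex) eigenvalues of $\Pi m$, ordered by decreasing absolute value. Since $\hP\hm=f^{-1}\Pi mf$, the eigenvalues of $T$ are the constants $\pm\sqrt{\ell_i}$. Schur's inequality states that the squared Euclidean norm of a matrix is at least the sum of the squared absolute values of its eigenvalues, with equality exactly for normal matrices. Hence
\be
F=\|a\|^2+\|T\|^2\geq F_0\equiv2\sum_i|\ell_i| ,
\ee
with equality if and only if $a=\mu=0$.

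The pair $(a,T)$ stays in a compact set on which the spectrum of $T$ is fixed. For every $\delta>0$ there is therefore a $\delta'>0$ such that $F\geq F_0+\delta$ implies $\|a\|^2+\|\mu\|^2\geq\delta'$. Suppose that $F\geq F_0+2\delta$ at arbitrarily late times. By (\ref{F}) we would have $F\geq F_0+\delta$ on infinitely many disjoint intervals of a fixed length in $\ln\tau$, contradicting (\ref{finite}). Consequently $F\to F_0$, and every limit point of $T$ is normal.

At such a limit point the singular values of $T$ are the numbers $|\ell_i|^{1/2}$, each taken twice. They are also the singular values of $\hP$ together with those of $\hm$, and these two lists agree because $\hP^2=\hm^2$. So the singular values of $\hP$ converge to the $|\ell_i|^{1/2}$. Finally, $\bG^{1/2}f$ is orthogonal and $G=\bG+O(t^{-1/2})$. We have proved that {\em every solution satisfies}
\be
\lim_{t\to\infty}\frac{\sigma_i(t,\theta)}{\sqrt t}=|\ell_i|^{1/2},\qquad i=1,\dots,d, \label{attractor}
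\ee
{\em uniformly in $\theta$.} Since $tE\geq\|\hP\|^2+\|\hm\|^2+O(t^{-1/2})$, we also have $E_\infty\geq F_0$.

In four dimensions $\ell_1=\ell_2=-Lm_{12}$. For $L\neq0$ the result reads
\be
\frac{A(t,\theta)}{\sqrt t}\to\Big|\frac{m_{12}}L\Big|^{1/2}, \label{four}
\ee
so any magnetic flux, however small, makes the area unbounded. As a check, Eq.~(\ref{X}) has the travelling-wave solutions $G=\gamma\sqrt t\,{\bf 1}$, $B_{12}=B_{12}(\theta-t)$, with $\gamma$ constant, which are known from the Ernst equation \cite{WM,Kunze}. They have $L=-m_{12}/\gamma^2$ and obey (\ref{four}) exactly, although further waves must be added to satisfy (\ref{mom}).

If $\Pi$ and $m$ are invertible, as is generic for even $d$, we may take the product over $i$ in (\ref{attractor}). Using $\prod_i\sigma_i=|\det\Pi|\det G$ and (\ref{ansatz}), we find
\be
e^\phi=\Big|\frac{\det m}{\det\Pi}\Big|^{1/4}\,t^{(D-6)/4}\,\big[1+o(1)\big]. \label{dilaton}
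\ee
In six dimensions the dilaton tends to a constant fixed by the fluxes.

When $\Pi m$ is nilpotent, Eq.~(\ref{attractor}) says only that $\sigma_i=o(\sqrt t)$. The next section improves this to a bound when $m=0$. No such bound holds for all nilpotent $\Pi m$. For example, take $d=3$, let $\chi=\frac32t^{2/3}$, and set
\be
G_{ij}dx^idx^j=t^{2/3}\big[(dx^1)^2+(dx^2)^2\big]+(dx^3+\chi\,dx^2)^2,\quad
B_{12}=\theta+\half\chi^2,\quad B_{13}=\chi,\quad B_{23}=0 .
\ee
Here $tG^{-1}B_tG^{-1}$ is constant, the only independent non-zero fluxes are $\Pi^{13}=m_{12}=1$, and $(X_t,X_\theta)=0$. In the orthonormal coframe displayed, $G''+G'/t-G'G^{-1}G'$ and $B_tG^{-1}B_t-mG^{-1}m$ both equal $t^{-4/3}{\rm diag}(0,1,-1)$. So this is a solution, and it has $\sigma_1=t^{1/3}$.

\subsection{Anisotropy}

We next show that an inhomogeneous solution cannot lose its energy too quickly. From (\ref{split}) and the definition of $D_\alpha$,
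\begin{align}
D_tw_t-D_\theta w_\theta&=-w_t/t+\Gamma(v,w_t)-\Gamma(m,w_\theta)+r,\\
D_tw_\theta-D_\theta w_t&=\Gamma(m,w_t)-\Gamma(v,w_\theta),
\end{align}
where $r=\Gamma(v,v)-\Gamma(m,m)-\av N$. The matrix $G^{-1}r^TG^{-1}$ differs from one independent of $\theta$ by $O(E\sqrt W)$. Since $\av{w_t}=0$, it follows that $\av{(w_t,r)}=O(EW)$. Taking the inner products of these equations with $w_t$ and $w_\theta$ and averaging, we obtain
\be
\half(W'+W/t)=\av{b_1(w_t,w_t)-b_1(w_\theta,w_\theta)}+\av{b_2(w_t,w_\theta)-b_2(w_\theta,w_t)}+O(EW),
\ee
with
\be
b_1(U,V)=(U,\Gamma(v,V))-\frac1{2t}(U,V),\qquad b_2(U,V)=-(U,\Gamma(m,V)).
\ee
Because $v'=O(\epsilon^2)$, both forms meet the conditions for (\ref{av1}) and (\ref{av2}) with $\beta=\epsilon$. Hence $\widetilde W=W-2\av{b_1(w,w_t)+b_2(w,w_\theta)}$ satisfies, at late times,
\be
\widetilde W=W\,[1+O(\epsilon)],\qquad |(t\widetilde W)'|\leq C\epsilon^2\,t\widetilde W .
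\ee

Suppose that $E$, and therefore $\epsilon^2$, is integrable. Then either $W$ vanishes at late times or $W\geq1/(Ct)$. The second alternative contradicts $W\leq CE$. In the first, $X(t,\theta+\alpha)-\alpha m$ and $X(t,\theta)$ have the same Cauchy data for every $\alpha$, and so coincide for all $t$. Thus {\em every inhomogeneous solution has}
\be
\int_1^\infty E\,dt=\infty,\qquad t^2E\to\infty . \label{lower}
\ee
The second statement follows from the first because $t^2E$ is monotonic.

The principal expansion rates of the surfaces of constant $t$ are $e^{-\nu}\nu_t$ and $e^{-\nu}k_i$, where the $k_i$ are the eigenvalues of $\half G^{-1}G_t$. For an inhomogeneous solution, Eqs.~(\ref{nu}) and (\ref{lower}) give, at late times,
\be
0\leq\frac{\av{\sum_ik_i^2}^{1/2}}{\av{\nu_t}}\leq\frac{4t\sqrt E}{t^2E-4}\to0 . \label{aniso}
\ee
In this averaged sense all of the expansion ends up along $\theta$.

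Let us say that a solution approaches isotropy if $\nu_t$ does not vanish at late times and $k_i/\nu_t\to1$ uniformly for every $i$. Then $|X_t|^2\geq4\sum_ik_i^2\geq\nu_t^2$ at late times, and (\ref{nu}) gives $8t\nu_t+4\geq(t\nu_t)^2$. Hence $t\nu_t$ is bounded, and so is $t^2E$. By (\ref{lower}) the solution is homogeneous. Moreover $tP$ is integrable by (\ref{energy}), $tp$ is bounded, and (\ref{p}) becomes
\be
(tp)'=tP_B-\frac1t\sum_i\sigma_i^2 .
\ee
It follows that $\sum_i\sigma_i^2/t$ is integrable. If the universe were expanding, $G$ would be an increasing matrix and $\sum_i\sigma_i^2=\tr(\Pi G\Pi^TG)$ could not decrease. This is impossible unless $\Pi=0$. Therefore, for any $D$ and any $m$, {\em a solution with $\Pi\neq0$ that approaches isotropy is exactly homogeneous and contracts at late times.}

\section{Duality}

When $m=0$ the potential $B$ is periodic, and every generator of the duality group $O(d,d)$ gives a conserved charge. We assume $m=0$ throughout this section. Following Refs.~\cite{MV,MS}, define
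\be
M=\begin{pmatrix}G^{-1}&-G^{-1}B\\ BG^{-1}&G-BG^{-1}B\end{pmatrix}=\Lambda\Lambda^T,\qquad
\Lambda=\begin{pmatrix}1&0\\B&1\end{pmatrix}\begin{pmatrix}G^{-1/2}&0\\0&G^{1/2}\end{pmatrix}.
\ee
This matrix obeys $M\eta M=\eta$, where $\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\tr(M^{-1}dM)^2=2|dX|^2$. Equation (\ref{X}) is equivalent to $\partial_t(tM_tM^{-1})=t\,\partial_\theta(M_\theta M^{-1})$, so
\be
Q=\frac t2\av{M_tM^{-1}} \label{Q}
\ee
is a constant element of the Lie algebra $o(d,d)$. Its upper right block is $-\Pi/2$.

Fix a point $(t,\theta_0)$ and let $\Lambda_0$ be the value of $\Lambda$ there. Set $\widehat M=\Lambda_0^{-1}M(\Lambda_0^{-1})^T$ and $\widehat Q=\Lambda_0^{-1}Q\Lambda_0$, and let $\|\cdot\|$ be the Euclidean norm. The upper right block of $\widehat Q$ is $-\half G^{1/2}\Pi G^{1/2}$, evaluated at this point. Therefore
\be
\half\Big(\sum_i\sigma_i^2\Big)^{1/2}\leq\frac{\|\widehat Q^s\|+\|\widehat Q^a\|}{\sqrt2},\qquad
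\|\widehat Q^s\|^2=\tr Q^2+\|\widehat Q^a\|^2 . \label{block}
\ee
Only the antisymmetric part needs to be estimated. Since $\widehat M=1$ at $\theta_0$, the eigenvalues $e^{x_j}$ of $\widehat M$ at any other $\theta$ obey $|x_j|\leq2\pi\sqrt{2P}$. We can write $\widehat M_t\widehat M^{-1}=\widehat M^{1/2}J\widehat M^{-1/2}$, where $J$ is symmetric and $\|J\|=\sqrt2\,|X_t|$. In an orthonormal eigenbasis of $\widehat M$, the antisymmetric part of this matrix has entries $J_{jk}\sinh\half(x_j-x_k)$. Averaging over $\theta$ gives $\|\widehat Q^a\|\leq s$, where
\be
s(t)=t\sqrt{K/2}\;\sinh\big(2\pi\sqrt{2P}\big).
\ee
Equation (\ref{block}) now yields, at every point,
\be
\sigma_1\leq\Big(\half\sum_i\sigma_i^2\Big)^{1/2}\leq s+\sqrt{s^2+\tr Q^2}\, . \label{bound}
\ee
By (\ref{decay}), $s$ is bounded for $t\geq1$. Hence {\em without magnetic flux the areas threaded by electric flux remain bounded to the future, in any dimension and for all initial data.} For homogeneous solutions $s=0$. If in addition $d=2$ and $a_1\propto a_2$, then $\tr Q^2=C_0^2$ and (\ref{bound}) is precisely (\ref{old}), which is attained. Together with (\ref{four}), this settles the four-dimensional problem: for $L\neq0$ the area stays bounded if and only if $m=0$.

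The charge $Q$ in fact governs the late-time motion of all the moduli. Write $M=\bM+\Delta$ with $\bM=\av M$, and read estimates in a basis with $\bM=1$. By (\ref{decay}), $\Delta$ is uniformly $O(t^{-1/2})$, $M_t$ is $O(t^{-1/2})$ in $L^2$, and we have just shown that $Q=O(1)$. Expanding $M^{-1}$ in (\ref{Q}) gives
\be
\frac2tQ\bM=\bM'-\av{\Delta_t\bM^{-1}\Delta}+O(t^{-3/2}). \label{QM}
\ee
The symmetric part of the averaged term is a total derivative, up to $O(t^{-3/2})$. Thus the matrix $Z=\bM-\half\av{\Delta\bM^{-1}\Delta}=\bM+O(1/t)$, which is positive at late times, satisfies
\be
Z'=\frac1t\big(QZ+ZQ^T\big)+O(t^{-3/2}).
\ee
The metric $\tr(M^{-1}dM)^2$ on positive matrices is complete, and is invariant under $M\to\Omega M\Omega^T$. With $t^Q=\exp(Q\ln t)$, the curve $t^{-Q}Z\,t^{-Q^T}$ has speed $O(t^{-3/2})$ in this metric. It therefore converges to a positive matrix $M_\infty$, and
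\be
\sup_\theta\,{\rm dist}\Big(M(t,\theta),\;t^QM_\infty t^{Q^T}\Big)=O(t^{-1/2}). \label{orbit}
\ee
As a limit of $t^{-Q}Mt^{-Q^T}$, the matrix $M_\infty$ lies in $O(d,d)$. The late-time evolution is thus a continuous duality transformation, with parameter $\ln t$.

Equation (\ref{QM}) also shows that $\bM'=O(1/t)$. The upper left block of $\bM$ is $\av{G^{-1}}$, whose derivative is $-\bG^{-1}\bG'\bG^{-1}+O(1/t)$, so $\bG'=O(1/t)$. Equation (\ref{Y}) then gives $tE=E_\infty+O(t^{-1/2})$. Comparing with (\ref{lower}), we see that $E_\infty>0$ for every inhomogeneous solution with $m=0$.

For a homogeneous solution $\widehat Q$ is symmetric, so $Q$ has real eigenvalues. With inhomogeneity {\em every $Q$ in $o(d,d)$ occurs.} To prove this, note that for $d\geq2$ no non-zero $\omega\in o(d,d)$ satisfies $\omega M+M\omega^T=0$ for all $M$. As the algebra has finite dimension, there are finitely many $M_j$ for which these equations already force $\omega=0$. At $t=1$ choose a non-constant smooth loop $M(\theta)$ that equals each $M_j$ on some arc.

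The map taking the initial velocity $X_t$ to the pair $\big(Q,\av{(X_t,X_\theta)}\big)$ is linear. If it were not onto, some non-zero pair $(\omega,\gamma)\in o(d,d)\oplus\mathbb R$ would give $\tr\omega Q+\gamma\av{(X_t,X_\theta)}=0$ for all $X_t$. That is,
\be
\av{\tr\big[(\omega M+M\omega^T+2\gamma M_\theta)M^{-1}M_tM^{-1}\big]}=0 .
\ee
The matrix in round brackets is itself an admissible velocity $M_t$, so it must vanish. Evaluating it on the arcs gives $\omega=0$, and then $\gamma=0$, a contradiction. Hence any $Q$ can be prescribed together with the constraint (\ref{mom}).

The consequences depend on the parity of the dimension. For even $d$, the subalgebra $o(d)\oplus o(d)$ contains matrices with $2d$ distinct imaginary eigenvalues. This property is open in $o(d,d)$, because the spectrum of any element is symmetric under $z\to-\bar z$. For such $Q$ the group $t^Q$ is bounded. By (\ref{orbit}), there is therefore a non-empty $C^1$-open set of data with $m=0$ for which $G$, $G^{-1}$ and $B$ stay bounded to the future and approach quasi-periodic functions of $\ln t$. For odd $d$ we have $\det Q=-\det(Q\eta)\leq0$, since $Q\eta$ is antisymmetric. Unless $\det Q=0$ there is then a positive real eigenvalue, and $M$ is unbounded.

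In four dimensions these orbits are the curves found by Ringstr\"om \cite{R1}. The duality group acts on $\rho=B_{12}+iA$ by M\"obius transformations, and for $L\neq0$ the limiting orbit obeys
\be
\frac{d\rho}{d\ln t}=\frac{C_0^2-L^2(\rho-B_0)^2}{2L},
\ee
with real constants $B_0$ and $C_0^2$ fixed by $Q$. It lies on a circle $L^2(B_{12}-B_0)^2+(|L|A-j)^2=C_0^2+j^2$, with $j$ constant, so that
\be
\limsup_{t\to\infty}A\leq\frac{j+\sqrt{C_0^2+j^2}}{|L|}. \label{sharp}
\ee
The solutions of Ref.~\cite{CLW} have $j=0$ and $C_0^2>0$, and their area passes through a single maximum before tending to zero. Waves allow $C_0^2<0$. The limiting area is then periodic in $\ln t$, with period $2\pi/|C_0|$, and (\ref{sharp}) is an equality.

\section{Conclusions}

We have followed the areas threaded by electric antisymmetric tensor flux in Gowdy string cosmologies, with no restriction on the dimension or on the size of the data. The upper bound of Ref.~\cite{CLW} depends on the absence of magnetic flux, and under that condition it extends to all of these cosmologies. The eventual collapse of the area is less robust. In every even dimension there is an open set of solutions in which the waves keep the whole transverse torus at a finite size. The obstruction to isotropic expansion holds for all magnetic fluxes, and inhomogeneity removes even the contracting isotropic solutions.

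When both kinds of flux are present the areas obey the law (\ref{attractor}), whose leading term retains nothing of the initial data except $\Pi m$. The proof shows that the rescaled flux energy $\|\hP\|^2+\|\hm\|^2$ is driven to the least value compatible with the fluxes. This resembles the attractor mechanism of extremal black holes \cite{FKS}, and the condition $\mu=0$ is the Kempf--Ness condition for a shortest vector in a group orbit \cite{KN}. The growth is slow in proper time. Equation (\ref{nu}) gives $\nu=E_\infty t/8+o(t)$, and $E_\infty\geq F_0>0$ whenever $\Pi m$ is not nilpotent. The largest area then grows as the square root of the logarithm of comoving proper time.

We have not obtained a rate of convergence in (\ref{attractor}). Nor have we classified the slower growth that is possible for $D\geq5$ when $m\neq0$ and $\Pi m$ is nilpotent. Our results concern the lowest-order field equations with the symmetry (\ref{ansatz}), and for $D>6$ the growing coupling in (\ref{dilaton}) must eventually bring in string loop corrections. Whether the flux attractor persists when the fields depend on more than one spatial coordinate remains open.

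\end{document}
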